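# Missing lines in greedy queen games: the spiral Sudoku conjecture and the stability of Wythoff's game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill $\mathbb Z^2$ along a square spiral, giving each cell the least nonnegative integer not yet in its row, column or diagonals. We prove the conjecture of Dekking, Shallit and Sloane that every row, column and diagonal contains every nonnegative integer. We also locate each value with a bound of optimal order. By a related argument we prove the conjecture of Larsson and Wästlund on generalized Maharaja Nim, for every finite set of added moves and every Sprague–Grundy value. Finally, we prove Larsson's convergence conjecture for $(p,q)$-Generalized Diagonal Wythoff Nim for all $(p,q)$ outside a strip of bounded width.

Throughout, $\mathbb N=\{0,1,2,\dots\}$ and $\varphi=(1+\sqrt5)/2$. The Sprague–Grundy *value* of a game position is the least element of $\mathbb N$ that is not the value of one of its options. Positions of value $0$ are *P-positions*.

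## 1. Results

### 1.1 The spiral

Order $\mathbb Z^2$ along the counterclockwise square spiral
$$(0,0),(1,0),(1,1),(0,1),(-1,1),(-1,0),(-1,-1),(0,-1),(1,-1),(2,-1),\dots$$
Let $G(z)$ be the least nonnegative integer not assigned to an earlier cell in the same row, column or diagonal of slope $\pm1$ as $z$. This is the Sprague–Grundy function of the game in which a chess queen must move to an earlier cell.

Sloane asked in 2016 whether every line of this array contains every value [10]. The statement is Conjecture 22 of Dekking, Shallit and Sloane [2], who determined the cells of value $0$ in terms of the Tribonacci word. To my knowledge, no line was known to contain every value.

More is known for a different board, a single quadrant ordered by antidiagonals. There the rows and columns are permutations, by an argument of Pratt, Selcoe and Sloane [2, Theorem 23]. Ho [5] recently located the zeros on that board.

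Write $\|(x,y)\|=\max(|x|,|y|)$.

**Theorem A.** *Every row, column and diagonal of slope $\pm1$ of the spiral array is a permutation of $\mathbb N$. More precisely, there is an absolute constant $C$ such that, for all $g\in\mathbb N$ and $h\in\mathbb Z$, each of the lines $x=h$, $y=h$, $y-x=h$, $y+x=h$ contains a cell $z$ with*
$$G(z)=g,\qquad \|z\|\le C(g+|h|+1).$$

The bound is optimal up to the constant. Every cell of these lines has $\|z\|\ge|h|/2$. Also $G(z)\le 8\|z\|$, since $z$ shares a line with at most $8\|z\|$ earlier cells.

### 1.2 Adding finitely many moves to Wythoff's game

In Wythoff's game on $\mathbb N^2$, a move subtracts a positive multiple of $(1,0)$, $(0,1)$ or $(1,1)$. The P-positions lie along the lines of slopes $\varphi$ and $1/\varphi$. Let $W_M$ be the game in which one may also subtract any vector of a set $M$, provided the result lies in $\mathbb N^2$.

Larsson and Wästlund [8] considered $M=\{(k,l),(l,k)\}$. For $(k,l)=(1,2)$ and $(2,3)$ they proved that the P-positions stay within bounded distance of the two golden lines. They conjectured this for all $0<k<l$ [8, Conjecture 4.1], and asked whether it holds for every finite $M$.

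For $M=\varnothing$, Blass and Fraenkel [1] proved that every diagonal contains every value. Nivasch [9] proved, also for $M=\varnothing$, the bounded-distance statement for each value.

**Theorem B.** *Let $M$ be any finite set of integer vectors $(k,l)$ with $k+l>0$. Let $g\in\mathbb N$ and $m=|M|+g$. Every row, column and diagonal of slope $1$ contains exactly one position of value $g$ in $W_M$. Every such position satisfies*
$$-13m-2\ \le\ \max(x,y)-\varphi\min(x,y)\ \le\ 6m+2. \tag{1}$$

The set $M$ need not be symmetric, and the bound does not depend on the sizes of the moves. Section 4 shows that linear dependence on $|M|$ is necessary, and gives two further consequences.

### 1.3 Adding two rays of moves

For integers $0<p<q$, the game $(p,q)$-GDWN is $W_M$ with $M=\{j(p,q),\,j(q,p):j\ge1\}$. List its P-positions above the main diagonal as $(a_n,b_n)$, $n\ge1$, with $a_n$ increasing.

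Call $(p,q)$ a *splitting pair* if it equals $(\lfloor\varphi k\rfloor,\lfloor\varphi^2k\rfloor)$ or $(\lceil\varphi k\rceil,\lceil\varphi^2k\rceil)$ for some $k\ge1$. With $k=q-p$ we have $q-\varphi p=(\varphi k-p)/\varphi$, so this is equivalent to $|q-\varphi p|<1/\varphi$.

Larsson [6, Conjecture 1] conjectured that $b_n/a_n\to\varphi$ if and only if $(p,q)$ is not a splitting pair. He proved this for non-splitting pairs with $q<\varphi p$, and treated the splitting pairs $(1,2)$ and $(2,3)$ [6, 7].

**Theorem C.**

1. *If $q\ge\varphi p+37$, then $-15\le b_n-\varphi a_n\le8$ for all $n$.*
2. *If $(p,q)$ is a splitting pair, then $b_n/a_n$ does not tend to $\varphi$. If also $q\ge9$, then*
$$\liminf b_n/a_n<q/p<\limsup b_n/a_n.$$

Theorem C does not settle Larsson's conjecture completely. It leaves open the pairs with $1/\varphi<q-\varphi p<37$.

### 1.4 The method

The starting point is Floros's proof that the Slater–Vélez permutation has no missing difference [3]. That proof has two steps. First, greediness turns a missing difference into a pairing between terms. Second, summing quantities known to be distinct shows that the pairing is impossible.

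On the spiral, a missing value forces a whole line to be covered by queens. We refute this by summing the *reciprocals* of four injective linear forms. For Theorems B and C we use a version of Floros's pairing that allows exceptions (Lemma 1), followed by his summation, either in a window (Lemma 4) or globally (Lemma 5).

Related summations appear in [2, Theorem 23] and [7]. The plan of Section 3, which follows skipped diagonals, is close to Nivasch's [9]. Its final step is a two-sided form of a lemma of Fraenkel and Peled [4], as extended in [8].

## 2. Proof of Theorem A

We use only two properties of the order.

- **(O1)** Cells of smaller norm come earlier.
- **(O2)** On each side of the square $\|z\|=r$, the non-corner cells come in counterclockwise order.

Both are preserved by quarter turns. It therefore suffices to treat a line $\ell$ of the form $y=h$ or $y=x+h$. The values on any line are distinct by construction.

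Put $K=g+|h|+1$. Let $R\ge K$ be an integer such that no cell of $\ell$ of norm at most $2R$ has value $g$. We show that $R/K$ is bounded by an absolute constant.

**Queens.** A *queen* is a cell of value $g$ and norm at most $2R$. It *attacks* the later cells in its row, column and diagonals. No queen lies on $\ell$, so each queen attacks at most three cells of $\ell$.

Each of the four forms $a,\ b,\ a+b,\ a-b$ takes distinct values at the queens $(a,b)$, and these values have absolute value at most $4R$. Call a queen *good* if all four absolute values exceed $K$. At most $4(2K+1)\le12K$ queens are not good. For each of the four forms $L$,
$$\sum_{(a,b)\text{ good}}\frac1{|L(a,b)|}\le 2\sum_{K<n\le4R}\frac1n\le2\log\frac{4R}K. \tag{2}$$

**Targets.** A *target* is a cell $(x,y)\in\ell$ with $K\le|x|\le R$. Its *weight* is $1/|x|$. Targets have norm at most $2R$, and their total weight is at least $2\log(R/K)$.

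At most $g$ targets have value less than $g$. Every other target has value greater than $g$, and so is attacked by a queen. The targets that have value less than $g$, or are attacked by a queen that is not good, have total weight at most $(g+36K)/K\le37$.

Let $w(a,b)$ be the total weight of the targets attacked by $(a,b)$. We have shown that
$$2\log\frac RK\le37+\sum_{(a,b)\text{ good}}w(a,b). \tag{3}$$

Fix a good queen and put $r=\max(|a|,|b|)$ and $s=\min(|a|,|b|)$. The numbers $|a+b|$ and $|a-b|$ are $r+s$ and $r-s$ in some order. Thus $s>|h|$ and $r-s>|h|$, and hence $r>2|h|$. By (O1), the queen attacks no cell of norm less than $r$.

**Case 1: $\ell$ is $y=x+h$.** The lines through the queen meet $\ell$ at
$$(a,a+h),\qquad(b-h,b),\qquad\Big(\frac{a+b-h}2,\frac{a+b+h}2\Big).$$
The third point has norm at most $(r+s+|h|)/2<r$. One of the first two has norm at most $s+|h|<r$. So only the remaining point can be attacked, and its first coordinate has absolute value at least $r-|h|$. Hence
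$$w(a,b)\le\frac1{r-|h|}\le\frac1r+\frac{2|h|}{r^2}.$$
Since $1/s+1/(r-s)\ge4/r$, we obtain
$$w(a,b)\le\frac15\Big(\frac1{|a|}+\frac1{|b|}+\frac1{|a+b|}+\frac1{|a-b|}\Big)+\frac{2|h|}{r^2}. \tag{4}$$

**Case 2: $\ell$ is $y=h$.** The diagonals through the queen meet $\ell$ at $(a+b-h,h)$ and $(a-b+h,h)$. One of these has norm at most $r-s+|h|<r$ and is not attacked. The other, if it is a target, has weight at most
$$\frac1{r+s-|h|}\le\frac1{r+s}+\frac{|h|}{r^2}.$$

The column through the queen meets $\ell$ at $(a,h)$, which has norm $|a|$. Suppose this cell is attacked. Then $|a|=r$, so it and the queen are non-corner cells on the same vertical side of a square. By (O2), $b<h$ if $a>0$, and $b>h$ if $a<0$. Since $|b|>|h|$, a column attack is possible only if
$$|b|<|a|\quad\text{and}\quad ab<0. \tag{5}$$

We claim that
$$w(a,b)\le\frac1{36}\Big(\frac1{|a|}+\frac{17}{|b|}+\frac{13}{|a+b|}\Big)+\frac{2|h|}{r^2}. \tag{6}$$

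If (5) holds, put $d=|a+b|$. Then $s=|b|$ and $r=s+d$. The inequality between arithmetic and harmonic means gives
$$\frac1r+\frac1{r+s}=\frac1{s+d}+\frac1{2s+d}
\le\frac14\Big(\frac1s+\frac1d\Big)+\frac19\Big(\frac2s+\frac1d\Big)
=\frac1{36}\Big(\frac{17}s+\frac{13}d\Big).$$

If (5) fails, there is no column attack. By Cauchy–Schwarz and $|a+b|\le r+s$,
$$\frac1{|a|}+\frac{16}{|b|}+\frac{13}{|a+b|}\ge\frac{25+13}{r+s}>\frac{36}{r+s}.$$
This proves (6) in both situations.

**Conclusion.** The coefficients of the reciprocals sum to $4/5$ in (4) and to $31/36$ in (6). The error terms satisfy
$$\sum_{(a,b)\text{ good}}\frac{2|h|}{r^2}\le\sum_{(a,b)\text{ good}}\frac{2|h|}{a^2}\le4|h|\sum_{n>K}\frac1{n^2}\le4.$$
In both cases, (2) and (3) therefore give
$$2\log\frac RK\le41+\frac{31}{36}\cdot2\log\frac{4R}K.$$
Since $31/36<1$, this bounds $R/K$ by an absolute constant. ∎

## 3. A stability theorem for Wythoff's game

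From now on, cells lie in $\mathbb N^2$. The *difference* of $(x,y)$ is $y-x$, and *diagonal $h$* consists of the cells of difference $h$. A *line* is a row, a column or such a diagonal. A set $S$ is *independent* if it meets each line at most once. We call its elements *points*.

A cell $z$ is *covered* by $S$ if $z-je\in S$ for some $j\ge0$ and some $e\in\{(1,0),(0,1),(1,1)\}$. Otherwise $z$ is *exceptional*.

A cell is *upper* if $y\ge x$ and *lower* if $y\le x$. A *track* is a diagonal, the upper part of a column, or the lower part of a row. An *$m$-Wythoff set* is an independent set with at most $m$ exceptional cells on each track. This notion is invariant under exchanging the coordinates.

**Theorem D.** *An $m$-Wythoff set meets every line, and all its points satisfy (1).*

**Lemma 1 (pairing).** *Let $S$ be independent and let $h,t\in\mathbb N$. Suppose diagonal $h$ has no point in the columns $x<t$, and has $E$ exceptional cells in those columns. Then at most $E$ points satisfy $x<t$ and $y\ge t+h$.*

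*Proof.* Let $T=\{(x,y)\in S:x<t,\ y>x+h\}$. This finite set contains all the points to be counted.

For $(x,y)\in T$, the cell $(x,x+h)$ is covered neither along its column nor along its diagonal. Unless it is exceptional, there is therefore a point $(x',x+h)$ with $x'<x$. This point belongs to $T$ and lies below row $t+h$. Different $x$ give different points. So at least $|T|-E$ points of $T$ lie below row $t+h$. ∎

For the rest of this section, $S$ is an $m$-Wythoff set.

Every column contains a point. Indeed, if column $x$ were empty, at most $2x$ of its cells would be covered, and its upper part would contain infinitely many exceptional cells. By symmetry, every row contains a point.

An upper point $(x,x+d)$ *skips* diagonal $j$ if $0\le j<d$ and diagonal $j$ has no point to the left of column $x$.

**Lemma 2.** *An upper point skips at most $2m$ diagonals. In particular, at most $2m$ upper points to its right have smaller difference.*

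*Proof.* Let $h$ be the least diagonal skipped by $(x,x+d)$, if there is one. For each skipped $j$, the cell $(x,x+j)$ is covered neither along its column nor along its diagonal. At most $m$ of these cells are exceptional. The others lie in the rows of distinct points $(x',x+j)$ with $x'<x$ and $x+j\ge x+h$. By Lemma 1 there are at most $m$ such points. ∎

**Lemma 3.** *Any $w$ consecutive columns contain at least $(w-1)/2-2m$ upper points.*

*Proof.* Suppose some $w$ consecutive rows contain $k\ge1$ upper points. Among them let $(x,x+d)$ be the leftmost, and let $(x^*,x^*+d^*)$ have the largest difference.

By Lemma 2, at most $2m$ of the $k$ points lie to the right of column $x^*$, and at most $2m$ have difference less than $d$. Hence $x^*-x$ and $d^*-d$ are both at least $k-1-2m$. Adding gives $w-1\ge2(k-1-2m)$, that is, $k\le(w+1)/2+2m$.

By symmetry, $w$ consecutive columns contain at most $(w+1)/2+2m$ lower points. The other points in these columns are upper. ∎

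**Lemma 4 (summation).** *Suppose diagonal $h\ge0$ has no point in the columns $x<t$. Then $T=\{(x,y)\in S:x<t,\ y-x>h\}$ has at most $8m$ elements.*

*Proof.* Suppose $k=|T|>8m$. Decrease $t$ so that the rightmost point of $T$ is in column $t-1$. Let its leftmost point be in column $s$, and put $w=t-s$.

An upper point outside $T$ in the columns $s,\dots,t-1$ has difference less than $h$. Its diagonal is therefore skipped by the point in column $s$. By Lemma 2, these columns contain at most $k+2m$ upper points. Lemma 3 now gives
$$w-1\le2k+8m. \tag{7}$$

To each $(x,y)\in T$ attach the integer interval $\{x+1,\dots,y-h\}$. The sizes of these intervals are distinct positive integers. An integer $z\le t$ belongs to the interval exactly when $x<z$ and $y\ge z+h$. By Lemma 1, it belongs to at most $m$ of the intervals.

In particular, at least $j=k-m$ of the intervals omit $t$. These lie in $\{s+1,\dots,t-1\}$. Summing their sizes and using (7), we get
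$$\frac{j(j+1)}2\le m(w-1)\le m(2j+10m).$$
Thus $j(j-4m)\le20m^2$. But $j>7m$ gives $j(j-4m)>21m^2$, a contradiction. ∎

*Proof of Theorem D.* By Lemma 3 there are infinitely many upper points, and their differences are distinct. So an empty diagonal $h\ge0$ would contradict Lemma 4 for large $t$. By symmetry, $S$ meets every diagonal.

List the upper points from left to right as $(x_n,y_n)$, $n\ge0$, and put $d_n=y_n-x_n$. Each of the diagonals $0,\dots,d_n-1$ is either occupied by one of the $n$ earlier upper points or skipped by $(x_n,y_n)$. So $d_n\le n+2m$ by Lemma 2. Of those $n$ points, at most $d_n$ have smaller difference, and at most $8m$ have larger difference by Lemma 4. Therefore
$$-8m\le d_n-n\le2m. \tag{8}$$

Let $U(t)$ count the upper points with $x<t$, and let $L(t)$ count the lower points with $y<t$. Put
$$f(t)=U(t)-t/\varphi,\qquad \tilde f(t)=L(t)-t/\varphi.$$

Fix $X\in\mathbb N$. The function $t+U(t)$ starts at $0$ and increases in steps of $1$ or $2$. So there is a $t\le X$ with
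$$X=t+N-\eta,\qquad N=U(t),\qquad\eta\in\{0,1\}.$$
Let $N+e$ be the number of upper points with $y<X$. We claim that $-m\le e\le2m$.

For the lower bound, let $0\le n\le N-m-1$. Then $x_n\le t-(N-n)$, so (8) gives
$$y_n\le t+N-2(N-n)+2m\le t+N-2<X.$$

For the upper bound, suppose some $n\ge N$ has $y_n<X$. Every such $n$ has $x_n\ge t$, and hence $d_n<N$. Since differences are distinct, one of $d_0,\dots,d_{N-1}$ must then be at least $N$. The corresponding point skips $d_n$ for every such $n$. By Lemma 2 there are at most $2m$ such $n$. This proves the claim.

Counting the points in the rows below $X$ gives $L(X)+N+e=X+\delta$, where $\delta\in\{0,1\}$ accounts for the point on diagonal $0$. So $L(X)=t-\eta+\delta-e$. Since $X=\varphi t+f(t)-\eta$, this yields
$$\tilde f(X)+f(t)/\varphi=\delta-e-\eta\varphi^{-2}\in[-2m-\varphi^{-2},\ m+1].$$
The same conclusion holds, for some $t\le X$, with $f$ and $\tilde f$ exchanged.

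On any finite initial segment of $\mathbb N$, let $P$ be the largest value taken by $f$ or $\tilde f$, and let $-Q$ be the smallest. Then
$$P\le Q/\varphi+m+1,\qquad Q\le P/\varphi+2m+\varphi^{-2}.$$
Solving gives
$$P\le(\varphi+2)m+2\le4m+2,\qquad Q\le(2\varphi+1)m+\varphi\le5m+2.$$

Finally, $U(x_n)=n$ implies $y_n-\varphi x_n=(d_n-n)+f(x_n)$. Together with (8), this proves (1) for upper points. The lower points follow by symmetry. ∎

## 4. Theorem B and its consequences

*Proof of Theorem B.* Any two cells on a line are joined by a move, so they have different values. Hence the set $S$ of positions of value $g$ is independent.

An exceptional cell $z$ is not in $S$ and has no Wythoff move into $S$. So either its value is less than $g$, or $z-\mu\in S$ for some $\mu\in M$. On a given line, at most $g$ cells have value less than $g$. For each $\mu$, at most one cell of the line has $z-\mu\in S$, by independence. Thus $S$ is an $m$-Wythoff set, and Theorem D applies. ∎

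Linear dependence on $|M|$ is necessary. For $M=\{(1,2),\dots,(1,m+1)\}$, each of $(1,0),\dots,(1,m+1)$ has a move to the origin, and $(1,m+2)$ is a P-position.

Larsson and Wästlund asked whether one can decide, given a finite $M$, if some P-position satisfies a given linear inequality [8, Question 2].

**Corollary 1.** *This problem is decidable for inequalities with rational coefficients.*

*Proof.* Write the inequality as $\alpha x+\beta y>\gamma$ or $\alpha x+\beta y\ge\gamma$, with $(\alpha,\beta)\ne(0,0)$. Up to an error bounded explicitly by (1), the left side equals $(\alpha+\varphi\beta)x$ at upper P-positions and $(\varphi\alpha+\beta)y$ at lower ones. Both families are infinite. Both coefficients are nonzero, since $\varphi$ is irrational.

If either coefficient is positive, the answer is yes. Otherwise all solutions lie in a computable finite region, which can be searched. ∎

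**Corollary 2.** *Let $M\subset\mathbb N^2\setminus\{(0,0)\}$ satisfy $|M\cap[0,n]^2|=o(n)$. For each $g$, the ratio $y/x$ tends to $\varphi$ along the upper positions of value $g$ in $W_M$.*

*Proof.* The value of an upper position $(x,y)$ depends only on $M\cap[0,y]^2$. Theorem B, applied to this finite set, gives $y-\varphi x=o(y)$. ∎

The hypothesis $o(n)$ cannot be weakened to $\varepsilon n$ for any $\varepsilon>0$. The game $(p,q)$-GDWN has at most $2n/q$ added moves in $[0,n]^2$, and Theorem C(2) applies to splitting pairs with arbitrarily large $q$.

## 5. Proof of Theorem C

Let $S$ be the set of P-positions of $(p,q)$-GDWN, and let $M$ be its set of added moves. The set $S$ is independent and symmetric. Every exceptional cell has a move of $M$ into $S$.

### 5.1 Convergence

Assume $q\ge\varphi p+37$. Then $\varphi q-p\ge\varphi(p+37)>61$. Put $u(x,y)=y-\varphi x$ and $v(x,y)=x-\varphi y$.

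Let $\Sigma$ be the set of cells satisfying (1) with $m=1$. It consists of the upper cells with $u\in[-15,8]$ and the lower cells with $v\in[-15,8]$.

**Claim.** *For each track $\ell$, at most one vector $\mu\in M$ leads from a cell of $\ell\cap\Sigma$ to a cell of $\Sigma$.*

By symmetry, assume that $\ell$ consists of upper cells. Let $z\in\ell\cap\Sigma$ and $z-\mu\in\Sigma$. Every $\mu\in M$ has $|u(\mu)|\ge37>23$, so $z-\mu$ is not upper. The move therefore decreases the difference, and $\mu=j(p,q)$ for some $j$.

Along a diagonal, $u$ and $v$ change by the same amount. Along a column, $v$ changes by $-\varphi$ times the change in $u$. Hence $v$ varies by at most $23\varphi$ on $\ell\cap\Sigma$. It follows that $v(\mu)=v(z)-v(z-\mu)$ lies in a fixed interval of length $23\varphi+23<61$. But $v(\mu)=-j(\varphi q-p)$, so at most one $j$ is possible. This proves the claim.

Order the cells by $x+y$, breaking ties by $x$. Let $z_1,z_2,\dots$ be the exceptional cells of $S$ in this order. We prove by induction that
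$$z_k\in\Sigma,\quad\text{and}\quad z_k-\mu\in S\cap\Sigma\ \text{ for some }\mu\in M. \tag{9}$$
By the claim and independence, each track contains at most one cell with property (9).

Assume (9) holds for $z_1,\dots,z_{k-1}$. Build a set $S'$ by scanning all cells in order. Accept a cell if it is not among $z_1,\dots,z_{k-1}$ and is not covered by the cells already accepted. Then $S'$ is independent, and its exceptional cells are among $z_1,\dots,z_{k-1}$. So $S'$ is a $1$-Wythoff set, and $S'\subset\Sigma$ by Theorem D.

A cell belongs to $S$ exactly when it is not exceptional for $S$ and is not covered by the earlier points of $S$. Hence $S'$ agrees with $S$ before $z_k$, and $z_k\in S'\subset\Sigma$. Moreover, $z_k$ has a move of $M$ to an earlier point of $S$. That point lies in $S'$, and hence in $\Sigma$. This proves (9).

Thus $S$ is a $1$-Wythoff set, and Theorem D gives part 1. ∎

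### 5.2 Non-convergence

Assume $|q-\varphi p|<1/\varphi$.

At most $4x$ cells of column $x$ have a move to a P-position in an earlier column. So every column contains a P-position. By symmetry, $(a_n)$ and $(b_n)$ partition the positive integers, and in particular $a_n\le2n$.

In this subsection put $U(t)=\#\{n\ge1:a_n<t\}$ and $V(t)=\#\{n\ge1:b_n<t\}$, so that $U(t)+V(t)=t+O(1)$. Put also
$$d_n=b_n-a_n,\qquad\lambda_n=pb_n-qa_n=pd_n-(q-p)a_n,\qquad\gamma=\gcd(p,q).$$

The $d_n$ are distinct positive integers, and the $\lambda_n$ are multiples of $\gamma$. Points with equal $\lambda_n$ differ by integer multiples of $(p,q)/\gamma$. Among $\gamma+1$ such points, two would be joined by a move, which is impossible. Hence
$$\#\{n:\lambda_n\in I\}\le|I|+\gamma\quad\text{for every real interval }I\text{ of length }|I|. \tag{10}$$

**The limit is not $\varphi$.** Suppose $b_n/a_n\to\varphi$. Then $V(t)=U(t/\varphi)+o(t)$. So $f(t)=U(t)-t/\varphi$ satisfies $f(t)=-f(t/\varphi)+o(t)$. The finite number $\limsup|f(t)|/t$ is thus at most $1/\varphi$ times itself, so it is zero.

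Hence $a_n\sim\varphi n$, and $\lambda_1,\dots,\lambda_k$ lie in an interval of length $\varphi|q-\varphi p|\,k+o(k)$. This contradicts (10).

Now assume also that $q\ge9$. Let $A_k$ and $B_k$ be the sums of the $k$ smallest terms of $(a_n)$ and of $(b_n)$. Considering the $k$ points with smallest $b_n$ shows that $B_k\ge A_k+k^2/2$.

**Lemma 5.** *Let $\alpha\ge0$.*

*(i) If $A_k\ge(\alpha-o(1))k^2/2$, then $\alpha\le\varphi$.*

*(ii) If $A_k\le(\alpha+o(1))k^2/2$ and $B_k\le(\alpha+1+o(1))k^2/2$, then $\alpha\ge\varphi$.*

*Proof.* Over real $i,j\ge0$ with $i+j=X$, the minimum of $\alpha i^2+(\alpha+1)j^2$ is $cX^2$, where $c=\alpha(\alpha+1)/(2\alpha+1)$. The sign of $c-1$ is that of $\alpha-\varphi$.

By the partition property, the minimum of $A_i+B_j$ over $i,j\in\mathbb N$ with $i+j=X$ is $X(X+1)/2$. Letting $X\to\infty$ gives $c\le1$ in (i) and $c\ge1$ in (ii). ∎

**Every positive difference occurs.** Suppose diagonal $h\ge1$ is empty. Each vector of $M$ accounts for at most one exceptional cell on it. So it has at most $2(t+h)/q$ exceptional cells in the columns $x<t$. Lemma 1 gives
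$$U(t)-V(t)\le2(t+h)/q+h.$$
Since $q\ge9$, it follows that $U(t)\le11t/18+O(1)$. Thus $a_n\ge18n/11-O(1)$. This contradicts Lemma 5(i), because $18/11>\varphi$.

**The upper limit exceeds $q/p$.** Otherwise $\lambda_1,\dots,\lambda_k$ are all at most $o(k)$. By (10), their sum is then at most $-(1-o(1))k^2/2$. Hence
$$(q-p)A_k=p\sum_{n\le k}d_n-\sum_{n\le k}\lambda_n\ge(p+1-o(1))\,k^2/2.$$
Lemma 5(i) gives $(p+1)/(q-p)\le\varphi$. This is equivalent to $q-\varphi p\ge1/\varphi$, a contradiction.

**The lower limit is below $q/p$.** Suppose not, and consider the $k$ points with differences $1,\dots,k$. Since $q/p>1$, these points have $a_n=O(k)$. Hence $\lambda_n\ge-o(k)$ uniformly over them. By (10), the sum of their $\lambda_n$ is at least $(1-o(1))k^2/2$.

Put $\alpha=(p-1)/(q-p)$. Summing over these $k$ points gives
$$A_k\le\sum a_n\le(\alpha+o(1))\frac{k^2}2,\qquad B_k\le\sum b_n\le(\alpha+1+o(1))\frac{k^2}2.$$
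Lemma 5(ii) gives $\alpha\ge\varphi$. This is equivalent to $q-\varphi p\le-1/\varphi$, a contradiction. ∎

## References

Numbered statements in [2], [6] and [8] refer to the arXiv versions.

1. U. Blass and A. S. Fraenkel, *The Sprague–Grundy function for Wythoff's game*, Theoret. Comput. Sci. 75 (1990), 311–333.
2. F. M. Dekking, J. Shallit and N. J. A. Sloane, *Queens in exile: non-attacking queens on infinite chess boards*, Electron. J. Combin. 27(1) (2020), P1.52; arXiv:1907.09120.
3. A. Floros, *A note on the Slater–Vélez permutation*, arXiv preprint, October 2026.
4. A. S. Fraenkel and U. Peled, *Harnessing the unwieldy MEX function*, in Games of No Chance 4, MSRI Publ. 63, 2015.
5. B. S. Ho, *Greedy queens and the golden ratio*, arXiv:2609.31336.
6. U. Larsson, *A generalized diagonal Wythoff Nim*, Integers 12 (2012), G2; arXiv:1005.1555.
7. U. Larsson, *$(1,2)$-GDWN splits*, arXiv:1206.4485.
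8. U. Larsson and J. Wästlund, *Maharaja Nim: Wythoff's Queen meets the Knight*, Integers 14 (2014); arXiv:1207.0765.
9. G. Nivasch, *More on the Sprague–Grundy function for Wythoff's game*, in Games of No Chance 3, MSRI Publ. 56, 2009.
10. *The On-Line Encyclopedia of Integer Sequences*, entries A274640 and A274641.
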